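\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bt}{\mathbf t}
\newcommand{\bff}{\mathbf f}
\newcommand{\bS}{\mathbf S}
\newcommand{\R}{\mathbb R}
\newcommand{\fb}{\boldsymbol\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\oP}{o_{\bP}}
\newcommand{\OP}{O_{\bP}}
\newcommand{\sL}{\sqrt{\lambda_n}}
\newcommand{\un}{\mathbf 1}
\newcommand{\As}[1]{\textup{\texttt{#1}}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}
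\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{\textbf{A necessary and sufficient condition for the convergence\\ of discrete snakes to $\psi$-Brownian snakes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $\R^d$-valued branching random walks indexed by critical Galton--Watson trees that converge to a $\psi$-L\'evy tree. Both the offspring law and the jump laws may vary along the sequence. Duquesne \& Rebei (2026) proved that the associated snakes converge under a discrete Sheu assumption and a moment assumption that loses logarithmic factors. We find the exact condition. If the walk along ancestral lines is asymptotically Gaussian and the tails of the jumps are comparable to one another, then the snakes converge if and only if the largest jump is negligible and an explicit series of $L^p$-norms is uniformly small at infinity. Jumps of siblings may be arbitrarily dependent, and sufficiency only requires an upper bound on the tails. For i.i.d.\ jumps this characterizes convergence with no prior assumption on their law. The logarithmic loss disappears as a corollary. The series cannot be dispensed with: even on uniform plane trees, Gaussian marginals and a negligible largest jump do not imply tightness.

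\medskip\noindent
\textbf{Keywords} Branching random walk; Brownian snake; Chaining; Discrete snake; Galton--Watson tree; L\'evy tree; Tightness
\end{abstract}

\section{Introduction}

A branching random walk (BRW) assigns a position $S_u\in\R^d$ to each vertex $u$ of a random tree, by adding up jumps along the ancestral line of $u$. Its discrete snake lists the ancestral trajectories in contour order. Functional convergence of the snake controls all positions at once, including the extreme ones, and this is what applications to random maps and to ranges of BRWs require.

We deal with sequences $\bS_n=(S_{n,u})_{u\in\bt_n}$, where $\bt_n$ is a critical Galton--Watson (GW) tree or forest with offspring law $\mu_n$. It has about $b_n$ vertices and its height is of order $\lambda_n=b_n/a_n$, where $a_n\to\infty$ and $\lambda_n\to\infty$. With $g_{\mu_n}$ the generating function of $\mu_n$, the discrete branching mechanism is
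\[
\psi_n(s)=b_n\big(g_{\mu_n}(1-s/a_n)-1+s/a_n\big),\qquad s\in[0,a_n].
\]
The limits of the trees are the $\psi$-L\'evy trees, and the natural limits of the snakes are the $\psi$-Brownian snakes: see Le Gall \& Le Jan \cite{LL} and Duquesne \& Le Gall \cite{DL}.

The most general limit theorem in this setting is due to Duquesne \& Rebei \cite[Theorem 1.10]{DR}. Their jumps are centered, independent by group of siblings, and have bounded $G$-moments for a gauge function $G$. They prove convergence under the two conditions
\begin{gather}
\As{Sheu}:\qquad \lim_{y\to\infty}\limsup_{n\to\infty}\int_y^{a_n}\Big(\int_0^s\psi_n(r)\,dr\Big)^{-1/2}ds=0,\label{sheu}\\
b_n\big/G\big(\ep\sL/\log b_n\big)\longrightarrow0\quad\text{for all }\ep>0.\label{growth}
\end{gather}
The first is a discrete form of the criterion of Sheu \cite{Sh}, and they show that it is necessary for some particular jump laws. The factor $\log b_n$ in the second comes from a coupling with Gaussian BRWs.

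Our aim is to replace these hypotheses by a necessary and sufficient condition. The results of Janson \& Marckert \cite{JM} and Marzouk \cite{Mz} for fixed laws suggest that a macroscopic jump is the only obstruction to tightness, at least under \As{Sheu}. This is false when the laws vary: many microscopic jumps, occurring at well separated scales of the tree, can add up along one exceptional line. We measure this effect by a series, in the assumption \As{Chain} of (\ref{chain}) below, and Theorem \ref{main} shows that there is no other obstruction. Theorem \ref{iid} gives the resulting characterization for i.i.d.\ jumps. Theorem \ref{moments} removes the logarithm from (\ref{growth}), and Theorem \ref{stable} reduces \As{Chain} to a sum of quantiles for stable and Brownian trees.

No coupling is used. We sort the vertices by the height of the subtree that they carry, in blocks over which the survival probability varies on a doubly exponential scale. Chaining along these blocks gives sufficiency. The main work is a matching lower bound (Proposition \ref{lower}). It is proved for BRWs whose siblings all make the same jump, and a convexity argument transfers it to any dependence between siblings.

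\head{Organization of the article.} Sections \ref{objects} and \ref{cases} set up the model, Section \ref{results} states the results, and Section \ref{discussion} contains examples and references. Section \ref{trees} gives estimates on GW trees and Section \ref{brw} gives estimates on BRWs, including the lower bound. The theorems are proved in Section \ref{proofs}.

\subsection{The random objects}\label{objects}

\noindent\textbf{Trees and BRWs.} Let $\bt$ be a finite ordered rooted tree or forest, and let $\bt^*$ be its set of non-root vertices. We write $|u|$ for the generation of $u$, $\overleftarrow u$ for its parent, $\preceq$ for the genealogical order, $\theta_u\bt$ for the subtree stemming from $u$, and $\Gamma(\bt)=\max_u|u|$. A \emph{descending path} is a set $\{w:u\prec w\preceq v\}$ with $u\preceq v$. The \emph{rank} of $u$ is $\Gamma(\theta_u\bt)$. Ranks decrease strictly along a descending path, and a vertex of rank $j\ge1$ has a child of rank $j-1$. Vertices of positive rank are called \emph{internal}.

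A BRW with jumps $(\xi_u)_{u\in\bt^*}$ is given by $S_v=\sum_{u\preceq v}\xi_u$. In such sums $u$ ranges in $\bt^*$, so roots sit at the origin. The jumps are \emph{independent by group of siblings} if, given $\bt$, the families $(\xi_u:\overleftarrow u=w)$ indexed by the internal vertices $w$ are independent. Their laws may depend on $w$ and on all of $\bt$. The jumps along a descending path are then conditionally independent.

\head{Encoding processes.} We use the encodings of \cite[Section 1.1]{DR}. Thus $V(\bt)$ is the \L ukasiewicz path. If $v_k$ is the vertex visited at time $k$ by the contour exploration, then $C_k(\bt)=|v_k|$ and $W_k(\bS,\cdot)$ is the trajectory of the ancestors of $v_k$. Both are interpolated linearly, and they vanish after time $2\#\bt$. We set
\[
C^{(n)}_s=\tfrac1{\lambda_n}C_{b_ns}(\bt_n),\qquad V^{(n)}_s=\tfrac1{a_n}V_{b_ns}(\bt_n),\qquad W^{(n)}_s(r)=\tfrac1{\sL}W_{b_ns}(\bS_n,\lambda_nr).
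\]
The endpoint process is $\widehat W^{(n)}_s=W^{(n)}_s(C^{(n)}_s)$.

Let $C$ be a continuous nonnegative process with $C_0=0$, let $m_C(s,s')$ be its minimum between $s$ and $s'$, and let $\fb$ be a random covariance matrix. We write $\sqrt{\fb}.W$ for a continuous snake with lifetime $C$ whose endpoint process is, given $(C,\fb)$, centered Gaussian with covariance $m_C(s,s')\fb$. This determines its law \cite[Lemma 3.3]{DR}. The convergence that we study is
\begin{equation}\label{cv}
\big(C^{(n)},W^{(n)}\big)\longrightarrow\big(C,\sqrt{\fb}.W\big)\quad\text{in law in }\mathbf C(\R_+,\R)\times\mathbf C(\R_+,\mathbf C(\R_+,\R^d)).
\end{equation}
The existence of the continuous limit is part of this assertion.

We write $\bP_n$ and $\bE_n$ for probability and expectation given $\bt_n$. The notation $X_n=\OP(x_n)$ means that $X_n/x_n$ is bounded in probability as $n\to\infty$, and $X_n=\oP(x_n)$ that it tends to $0$ in probability. ``With high probability'' (w.h.p.) means with probability tending to $1$.

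\subsection{The three cases}\label{cases}

The laws $\mu_n$ have mean $1$ and $\mu_n(0)>0$. Let $\tau_n$ be a GW($\mu_n$)-tree and set
\[
f_n(r)=1-g_{\mu_n}(1-r),\qquad q_{n,j}=\bP(\Gamma(\tau_n)\ge j)=f_n^{\circ j}(1).
\]
Let $\psi$ be the Laplace exponent of a centered L\'evy process $X$ without negative jumps. Throughout the article we make the usual assumption for the convergence of contour processes.

\smallskip\noindent
\As{Tree}: \emph{the sum of $\lfloor b_n\rfloor$ independent variables with law $\mu_n(1+\cdot)$, divided by $a_n$, converges in law to $X_1$; moreover $\int_1^\infty ds/\psi(s)<\infty$, and $\limsup_na_nq_{n,\lfloor\delta\lambda_n\rfloor}<\infty$ for all $\delta>0$.}

\smallskip\noindent
The hypotheses of \cite[Theorem 1.10]{DR} imply \As{Tree}, by \cite[Lemmas 5.3 and 5.4]{DR}. We treat the same three cases as that theorem.

\smallskip\noindent
$\bullet$ \textbf{Case (1).} $\bt_n$ is a forest of $\lfloor xa_n\rfloor$ independent copies of $\tau_n$, for a fixed $x>0$.

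\noindent
$\bullet$ \textbf{Case (2).} $\bt_n$ is $\tau_n$ conditioned on $\Gamma(\tau_n)\ge c\lambda_n$, for a fixed $c>0$.

\noindent
$\bullet$ \textbf{Case (3).} $\mu_n=\mu$ is aperiodic, $\psi(s)=s^\alpha$ with $\alpha\in(1,2]$, $b_n=n$, and $\bt_n$ is $\tau_n$ conditioned to have $n$ vertices.

\smallskip
We rely on the following facts from \cite[Chapters 1 and 2]{DL} and \cite{Du}, which are collected in \cite[Sections 1.2 and 5.1]{DR}. In each case,
\begin{equation}\label{treecv}
\big(C^{(n)},V^{(n)},\#\bt_n/b_n\big)\longrightarrow(C,Y,\varsigma)\quad\text{in law},
\end{equation}
where $C$ is continuous and not identically zero, and $0<\varsigma<\infty$. In particular $\Gamma(\bt_n)=\OP(\lambda_n)$. In Case (1), $\varsigma$ is the value at $x$ of a subordinator. Finally,
\begin{equation}\label{qcv}
\psi_n\to\psi\ \text{ pointwise},\qquad a_nq_{n,\lfloor\delta\lambda_n\rfloor}\to\mathtt v(\delta),\quad\text{where }\int_{\mathtt v(\delta)}^\infty\frac{ds}{\psi(s)}=\delta .
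\end{equation}

\subsection{Statement of the main results}\label{results}

For each $n$, let $\zeta_n$ be a nonnegative random variable, which represents the size of a jump. Its upper quantiles are $Q_n(p)=\inf\{x\ge0:\bP(\zeta_n>x)\le p\}$.

\begin{definition}\label{defchain}
$(a)$ For $m\ge0$, set $y_m=\exp(2^m)$, so that $y_{m+1}=y_m^2$. The \emph{$m$-th block} and its length are
\[
J_{n,m}=\{j\ge1:\ y_m\le a_nq_{n,j}<y_{m+1}\},\qquad \ell_{n,m}=\#J_{n,m}.
\]
$(b)$ Set $\chi_n=Q_n(1/(b_nq_{n,1}))$, where $q_{n,1}=1-\mu_n(0)$. Let $\eta_n$ be a symmetric real variable such that $|\eta_n|$ has the law of $\zeta_n\wedge\chi_n$. Let $U_n(\ell)$ be a sum of $\ell$ independent copies of $\eta_n$.
\end{definition}

With $\|\cdot\|_p$ the $L^p$-norm, our condition is
\begin{equation}\label{chain}
\As{Chain}:\qquad\lim_{k\to\infty}\limsup_{n\to\infty}\frac{\Sigma_n(k)}{\sL}=0,\quad\text{where}\quad\Sigma_n(k)=\chi_n+\sum_{m\ge k}\big\|U_n(\ell_{n,m})\big\|_{2^m}.
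\end{equation}
Only the terms with $2^m\le\log a_n$ can be nonzero. They are explicit in terms of one jump: by Lata\l a \cite[Corollary 2]{La}, for $p\ge2$ and $\ell\ge1$, up to universal factors,
\begin{equation}\label{latala}
\|U_n(\ell)\|_p\asymp\sup\Big\{\frac ps\Big(\frac\ell p\Big)^{1/s}\|\zeta_n\wedge\chi_n\|_s\ ;\ 2\vee\frac p\ell\le s\le p\Big\}.
\end{equation}

\head{Dependent and inhomogeneous jumps.} Let $(\xi_{n,u})$ be the jumps of $\bS_n$, and set
\[
\mathtt m_{n,u}=\bE_n\big[\xi_{n,u}\un_{\{|\xi_{n,u}|\le\sL\}}\big],\qquad\beta_{n,u}=\bE_n\big[\xi_{n,u}\xi_{n,u}^{\mathsf T}\un_{\{|\xi_{n,u}|\le\sL\}}\big].
\]
The assumption \As{Gauss} consists of the following three conditions. No moment is required.
\begin{itemize}
\item[(1)] The jumps are independent by group of siblings.
\item[(2)] $\max_{v}\sum_{u\preceq v}|\mathtt m_{n,u}|=\oP(\sL)$.
\item[(3)] There are $\bt_n$-measurable covariance matrices $\fb_n$ such that $(C^{(n)},\fb_n)\to(C,\fb)$ in law and $\max_v\|\sum_{u\preceq v}(\beta_{n,u}-\fb_n)\|=\oP(\lambda_n)$.
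\end{itemize}
For nonnegative variables $Z,Z'$ and $M\ge1$, we write $Z\lhd_MZ'$ if $\bP(Z>Mx)\le M\,\bP(Z'>x)$ for all $x\ge0$. Below, $M_n\ge1$ is $\bt_n$-measurable with $M_n=\OP(1)$, and the law of $\xi_{n,u}$ is taken under $\bP_n$.
\begin{align*}
\As{Upper}:&\quad|\xi_{n,u}|\lhd_{M_n}\zeta_n\ \text{ for all }u\in\bt_n^*.\\
\As{Lower}:&\quad\zeta_n\lhd_{M_n}|\xi_{n,u}|\ \text{ for all }u\in\bt_n^*.\\
\As{Jump}:&\quad\textstyle\max_u|\xi_{n,u}|=\oP(\sL).
\end{align*}

\begin{theorem}\label{main}
Assume \As{Tree} and \As{Gauss}, in Case (1), (2) or (3).
\begin{itemize}
\item[$(i)$] Under \As{Upper}, the conditions \As{Jump} and \As{Chain} imply (\ref{cv}). If $(C^{(n)},V^{(n)},\fb_n)\to(C,Y,\fb)$ in law, then (\ref{cv}) holds jointly with $V^{(n)}\to Y$.
\item[$(ii)$] Under \As{Lower}, the tightness of $(\widehat W^{(n)})$ implies \As{Jump} and \As{Chain}.
\end{itemize}
Hence, under \As{Upper} and \As{Lower}, the convergence (\ref{cv}) holds if and only if \As{Jump} and \As{Chain} hold.
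\end{theorem}
\pf See Sections \ref{suff} and \ref{nec}. \cqfd

Both comparisons hold, for instance, when all the jumps of $\bS_n$ have the same deterministic marginal law given $\bt_n$. The dependence between siblings then matters only through \As{Jump}.

\head{Independent jumps.} In the next two theorems the jumps of $\bS_n$ are, given $\bt_n$, independent copies of an arbitrary $\R^d$-valued variable $\xi_n$. We take $\zeta_n=|\xi_n|$, and $\beta$ is a deterministic covariance matrix.

\begin{theorem}\label{iid}
Assume \As{Tree}, in Case (1), (2) or (3). Then (\ref{cv}) holds with $\fb=\beta$ if and only if
\begin{itemize}
\item[$(a)$] $b_n\bP(|\xi_n|>\ep\sL)\to0$ for all $\ep>0$;
\item[$(b)$] $\sL\,\bE[\xi_n\un_{\{|\xi_n|\le\sL\}}]\to0$ and $\bE[\xi_n\xi_n^{\mathsf T}\un_{\{|\xi_n|\le\sL\}}]\to\beta$;
\item[$(c)$] \As{Chain} holds.
\end{itemize}
\end{theorem}
\pf See Section \ref{pfiid}. \cqfd

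The criterion simplifies if, for some $c_0,\kappa>0$ and all $n$,
\begin{equation}\label{pow}
\mu_n(0)\le1-c_0\qquad\text{and}\qquad\psi_n(s)\ge c_0s^{1+\kappa},\quad s\in[1,a_n].
\end{equation}
By Potter's bounds \cite[Theorem 1.5.6]{BGT}, this holds when $\mu_n=\mu$ is attracted to a stable law of index $\alpha\in(1,2]$. In particular it always holds in Case (3).

\begin{theorem}\label{stable}
Under (\ref{pow}), condition $(c)$ in Theorem \ref{iid} can be replaced by
\begin{equation}\label{quant}
\sum_{0\le m\le\log_2\log a_n}Q_n\big(e^{-2^m}/\lambda_n\big)=o\big(\sL\big).
\end{equation}
\end{theorem}
\pf See Section \ref{pfiid}. \cqfd

\head{Moment assumptions.} As in \cite{DR}, a \emph{gauge} is a continuous nondecreasing function $G:\R_+\to(0,\infty)$ such that, for some $\kappa,x_0>0$, $x^{-2-\kappa}G(x)$ is nondecreasing and $x^{-1}\log G(x)$ is nonincreasing on $[x_0,\infty)$. Part $(i)$ below is \cite[Theorem 1.10]{DR} without the factor $\log b_n$.

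\begin{theorem}\label{moments}
Assume \As{Tree} and \As{Sheu}, in Case (1), (2) or (3). The conclusions of Theorem \ref{main} $(i)$ hold in each of the following situations.
\begin{itemize}
\item[$(i)$] The jumps are independent by group of siblings and conditionally centered. There are $\bt_n$-measurable covariance matrices $\fb_n$ with $(C^{(n)},\fb_n)\to(C,\fb)$ in law and $\max_u\|\bE_n[\xi_{n,u}\xi_{n,u}^{\mathsf T}]-\fb_n\|=\oP(1)$. For some gauge $G$, $\max_u\bE_n[G(|\xi_{n,u}|)]=\OP(1)$ and
\begin{equation}\label{nolog}
b_n/G(\ep\sL)\longrightarrow0\quad\text{for all }\ep>0.
\end{equation}
\item[$(ii)$] \As{Gauss} and \As{Upper} hold, $\sup_n\bE[\zeta_n^{2+\kappa}]<\infty$ for some $\kappa>0$, $\log a_n=O(\log\lambda_n)$, and $b_n\bP(\zeta_n>\ep\sL)\to0$ for all $\ep>0$.
\end{itemize}
\end{theorem}
\pf See Section \ref{pfmom}. \cqfd

\subsection{On the assumptions, examples and related works}\label{discussion}

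\noindent\textbf{Sharpness of (\ref{nolog}).} This condition cannot be weakened, for any gauge. Suppose that it fails for some $\ep$. Take i.i.d.\ symmetric real jumps of modulus $\ep\sL$ with probability $1/G(\ep\sL)$, and of modulus $1$ otherwise. They satisfy the other hypotheses of Theorem \ref{moments} $(i)$, and they violate Theorem \ref{iid} $(a)$.

\head{A negligible largest jump is not enough.} Let $\bt_n$ be a uniform plane tree with $n$ vertices, so that $a_n=\lambda_n=\sqrt n$ and \As{Sheu} holds. Let $\ep_n\to0$. Take i.i.d.\ symmetric real jumps of modulus $\ep_nn^{1/4}$ with probability $n^{-1/2}$, and of modulus $1$ otherwise. Conditions $(a)$ and $(b)$ hold with $\beta=1$, and every term in (\ref{quant}) equals $1\vee\ep_nn^{1/4}$. Therefore \emph{the snakes converge if and only if $\ep_n\log\log n\to0$}.

\head{The role of \As{Sheu}.} For jumps of modulus $1$, (\ref{latala}) turns \As{Chain} into
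\[
\As{Sheu}^*:\qquad\lim_{k\to\infty}\limsup_{n\to\infty}\frac1{\sL}\sum_{m\ge k}\sqrt{\ell_{n,m}\,(\ell_{n,m}\wedge2^m)}=0 .
\]

\begin{proposition}\label{sheuprop}
Assume \As{Tree}.
\begin{itemize}
\item[$(i)$] If $\liminf_n\bP(\zeta_n>\ep)>0$ for some $\ep>0$, then \As{Chain} implies $\As{Sheu}^*$. If the $\zeta_n$ are uniformly bounded, then $\As{Sheu}^*$ implies \As{Chain}.
\item[$(ii)$] \As{Sheu} implies $\As{Sheu}^*$. The converse holds if $\limsup_n\mu_n(0)<1$, or if $\log a_n=o(\sL)$.
\end{itemize}
\end{proposition}
\pf See Section \ref{pfmom}. \cqfd

Thus, if $\limsup_n\mu_n(0)<1$, then \As{Sheu} is necessary for all i.i.d.\ jumps that satisfy the first hypothesis in $(i)$. In \cite[Theorems 1.4 and A.1]{DR}, necessity for discrete snakes is obtained for two-sided exponential jumps, and for $\pm1$ jumps when $\liminf_n\mu_n(1)>0$.

In general \As{Sheu} is not necessary. Take $\mu_n(2^n)=2^{-n}=1-\mu_n(0)$, $\lambda_n=n$ and $a_n=n2^n$. The central limit theorem for binomial laws gives $\psi(s)=s^2/2$. The numbers $u_j=2^nq_{n,j}$ satisfy $u_1=1$ and $u_{j+1}=1-(1-2^{-n}u_j)^{2^n}\le u_j-u_j^2/12$. Hence $a_nq_{n,j}\le12n/j$ for $j\ge1$, and $\ell_{n,m}\le12n/y_m$. So \As{Tree} and $\As{Sheu}^*$ hold, and the snakes with $\pm1$ jumps converge. But \As{Sheu} fails, because it implies $\log a_n=o(\sL)$ by \cite[Theorem 1.4 $(i)$]{DR}.

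\head{Related works.} For a fixed offspring law and a fixed law of i.i.d.\ jumps with finite variance, the optimal tail condition in Case (3) is due to Janson \& Marckert \cite{JM} and Marzouk \cite{Mz}. Theorem \ref{moments} $(ii)$ extends their sufficient condition to varying laws and dependent siblings, and does not use their results. Marckert \cite{Ma} and Addario-Berry, Donderwinkel, Goldschmidt \& Mitchell \cite{ADGM} treat jumps that are only globally centered, on trees with finite variance. Such jumps are outside our framework. Nor do we give a necessary condition when the tails of the jumps have no common lower bound. For the maximal displacement of a single critical BRW, see Lalley \& Shao \cite{LS}, who work with siblings sharing one jump, and Leh\'ericy \cite{Le}. Maillard \cite{Mi} studies the regime where one jump dominates, and suggests looking at several large jumps on one branch.

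Several tools below are classical. Pruning a GW tree by rank is the erasure of Neveu \cite{Ne}. Chaining with $\exp(2^m)$ points at step $m$ is presented in Talagrand \cite{Ta}. Lemma \ref{convex} is a form of the contraction principle \cite[Lemma 4.6]{LT}. Lemma \ref{HJ} is a variant of inequalities of Hoffmann-J\o rgensen \cite{HJ} and Hitczenko \& Montgomery-Smith \cite{HM}.

\section{Preliminary results on GW trees}\label{trees}

From now on \As{Tree} holds. We may discard finitely many $n$, so we assume $a_n,\lambda_n\ge1$. We set
\[
j_{n,m}=\min\{j\ge1:a_nq_{n,j}<y_m\},\qquad\rho_n(s)=\frac{\psi_n(s)}{\lambda_ns}=1-\frac{f_n(s/a_n)}{s/a_n}.
\]
Thus $J_{n,m}=\{j:j_{n,m+1}\le j<j_{n,m}\}$. We have $\psi_n(0)=\psi_n'(0)=0$, and $\psi_n''$ is nonnegative and nonincreasing. Hence $\rho_n$ is nondecreasing, $0<\rho_n\le\rho_n(a_n)=\mu_n(0)$, and $\psi_n(s)/s^2$ is nonincreasing. With $K_0=1\vee\sup_n\psi_n(1)$, this gives
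\begin{equation}\label{psibd}
\psi_n(s)\le K_0(1\vee s)^2\qquad\text{and}\qquad\tfrac13s\psi_n(s)\le\int_0^s\psi_n(r)\,dr\le s\psi_n(s).
\end{equation}
Since $\mathtt v(0+)=\infty$, (\ref{qcv}) yields $a_nq_{n,1}\to\infty$. We fix $k_0\ge3$ such that $y_{k_0}>\mathtt v(1)$ and $y_{k_0-2}\ge8K_0$. By (\ref{qcv}) again, we may assume that $j_{n,k_0}\le\lambda_n$. In particular,
\begin{equation}\label{ellambda}
\ell_{n,m}\le\lambda_n,\qquad m\ge k_0 .
\end{equation}

\begin{lemma}\label{blocks}
If $y_m\le a_n$, then $\ell_{n,m}\le2^{m+1}/\rho_n(y_m)$. If $y_{m+1}\le a_n$, then $\ell_{n,m}\ge\lfloor2^m(1-\rho)/\rho\rfloor$, where $\rho=\rho_n(y_{m+1})$.
\end{lemma}
\pf For $j\in J_{n,m}$ we have $q_{n,j+1}\le e^{-\rho_n(y_m)}q_{n,j}$. Comparing the two ends of the block gives $(\ell_{n,m}-1)\rho_n(y_m)\le2^m$, whence the first bound. For the second, let $j=j_{n,m+1}-1$, so that $a_nq_{n,j}\ge y_{m+1}$. Then $a_nq_{n,j+i}\ge a_nf_n^{\circ i}(y_{m+1}/a_n)\ge(1-\rho)^iy_{m+1}$. This is at least $y_m$ as long as $i\rho/(1-\rho)\le2^m$. \cqfd

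The next lemma is the only place where the three cases are treated separately. Let $N_{n,m}$ be the number of vertices of $\bt_n$ with rank $j_{n,m}$, and let $I_n$ be its number of internal vertices.

\begin{lemma}\label{transfer}
The following holds in Cases (1), (2) and (3).
\begin{itemize}
\item[$(i)$] $R_n:=1\vee\sup_{m\ge0}N_{n,m}/y_{m+2}=\OP(1)$.
\item[$(ii)$] $I_n/(b_nq_{n,1})$ and its inverse are $\OP(1)$.
\item[$(iii)$] Give the vertices i.i.d.\ real marks, whose law may depend on $n$. Let $A_n$ be measurable sets of marked trees such that $a_n\bP(\tau_n\in A_n)\to\infty$. Then for all $\delta>0$, w.h.p.\ there is $u\in\bt_n$ with $\theta_u\bt_n\in A_n$ and $\#\theta_u\bt_n\le\delta b_n$.
\end{itemize}
\end{lemma}
\pf The \emph{code} of a marked tree or forest is the list of its pairs (outdegree, mark) in depth-first order. No code of a tree is a strict prefix of another. Therefore a run of consecutive entries of a code that is itself the code of a tree is the code of a subtree $\theta_u\bt$.

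An i.i.d.\ sequence $(Z_i)_{i\ge1}$ of such pairs codes an infinite GW forest, in which the subtree of the $i$-th vertex is distributed as $\tau_n$. For fixed $\delta>0$, the \emph{window} $(Z_i)_{i\le\delta b_n}$ has the following two properties w.h.p.
\begin{itemize}
\item[$(\alpha)$] Its number of nonzero degrees lies between $\frac12\delta b_nq_{n,1}$ and $2\delta b_nq_{n,1}$.
\item[$(\beta)$] It contains the code of an element of $A_n$.
\end{itemize}
Property $(\alpha)$ holds because $b_nq_{n,1}\to\infty$. As for $(\beta)$, for each $x>0$ one of the first $\lfloor xa_n\rfloor$ trees belongs to $A_n$ w.h.p. By (\ref{treecv}) in Case (1), these trees all fit in the window with probability close to $1$ if $x$ is small. We also note that, by (\ref{psibd}),
\begin{equation}\label{rankmean}
b_n\bP(\Gamma(\tau_n)=j_{n,m})=\psi_n(a_nq_{n,j_{n,m}})\le K_0y_{m+1}.
\end{equation}

\emph{Cases (1) and (2).} In Case (1), realize $\bt_n$ as the first $\lfloor xa_n\rfloor$ trees and set $\iota=0$. In Case (2), realize it as the first tree of height at least $c\lambda_n$, and let $\iota$ be the index of the first vertex of generation $\lceil c\lambda_n\rceil$. This is a stopping time, so $(Z_{\iota+i})_{i\ge1}$ is again i.i.d.

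Given $\ep>0$, there are $K,\delta>0$ such that, for large $n$ and on an event $E_n$ of probability at least $1-\ep$, the code of $\bt_n$ contains $(Z_{\iota+i})_{1\le i\le\delta b_n}$ and is contained in $(Z_i)_{i\le Kb_n}$. In Case (1) this follows from (\ref{treecv}). In Case (2), the number of trees preceding $\bt_n$ is $\OP(a_n)$ by (\ref{qcv}), which gives $K$. Next, the contour of $\bt_n$ goes from vertex $\iota$ to its end in a time equal to $\lceil c\lambda_n\rceil=o(b_n)$ plus twice the number of vertices not yet visited. Meanwhile $C^{(n)}$ drops by at least $c$, so (\ref{treecv}) gives $\delta$.

Since $\delta$ can be decreased, $(\alpha)$ and $(\beta)$ yield $(ii)$ and $(iii)$. By (\ref{rankmean}), $\bE[N_{n,m}\un_{E_n}]\le KK_0y_{m+1}$. As $\sum_my_{m+1}/y_{m+2}<\infty$, we get $(i)$.

\emph{Case (3).} By the cycle lemma (see e.g.\ \cite{Ja}), a uniform cyclic shift of the code of $\bt_n$ has the law of $(Z_i)_{i\le n}$ conditioned on the degrees summing to $n-1$. By the local limit theorem \cite[Section 8.4]{BGT}, any $\lceil n/2\rceil$ given cyclically consecutive entries then have a density bounded by a constant $K$ with respect to the i.i.d.\ law. The remark on runs remains true cyclically, since the code of a subtree starts at every position. Thus $(\alpha)$, applied to both halves, gives $(ii)$, and $(\beta)$ gives $(iii)$. Subtrees stemming from distinct vertices of equal rank are disjoint, so at most one of them has more than $n/2$ vertices. Hence $\bE[N_{n,m}]\le1+KK_0y_{m+1}$ by (\ref{rankmean}), which gives $(i)$. \cqfd

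\section{Preliminary results on BRWs}\label{brw}

\subsection{Sums of independent variables}

\begin{lemma}\label{convex}
Let $Z,Z'$ be bounded symmetric real variables with $|Z|\lhd_M|Z'|$. Then $\bE\varphi(Z)\le\bE\varphi(M^2Z')$ for all convex $\varphi$. Consequently, if $(Z_i)$ and $(Z_i')$ are finite sequences of independent such variables, then $\|\sum Z_i\|_p\le M^2\|\sum Z_i'\|_p$ for $p\ge1$.
\end{lemma}
\pf Let $B$ be an independent Bernoulli variable with mean $1/M$. By Jensen's inequality, $\bE\varphi(Z)\le\bE\varphi(MBZ)$. Moreover $MB|Z|$ is stochastically smaller than $M^2|Z'|$, and $\varphi(x)+\varphi(-x)$ is nondecreasing on $\R_+$. For sums, replace one term at a time. \cqfd

\begin{lemma}\label{HJ}
Let $Z=\sum_iZ_i$ be a finite sum of independent, symmetric, bounded random vectors in a finite-dimensional space with a seminorm $\mathcal N$. Set $Z^*=\max_i\mathcal N(Z_i)$. If $p\ge8$ and $\bP(\mathcal N(Z)>z)\le2e^{-p/2}$, then $\|\mathcal N(Z)\|_p\le100\,(z+\|Z^*\|_p)$.
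\end{lemma}
\pf Let $F(s)=\bP(\mathcal N(Z)>s)$. Set $T_0=0$, and let $T_{l+1}$ be the first $i>T_l$ such that $\mathcal N(Z_{T_l+1}+\dots+Z_i)>s$. L\'evy's inequality \cite[Proposition 2.3]{LT}, applied after a cyclic reordering of the terms, gives $\bP(T_{l+1}<\infty\mid T_l=i)\le2F(s)$. If $T_{25}=\infty$ and $Z^*\le s$, then $\mathcal N(Z)\le50s$. Hence
\[
F(50s)\le(2F(s))^{25}+\bP(Z^*>s).
\]
For $s\ge z$ we have $2F(s)\le e^{-p/4}$, so the first term is at most $2e^{-6p}F(s)$. Integrating against $ps^{p-1}ds$ gives
$50^{-p}\,\bE[\mathcal N(Z)^p]\le z^p+2e^{-6p}\,\bE[\mathcal N(Z)^p]+\bE[(Z^*)^p]$.
We conclude since $2e^{-6p}\le\frac1250^{-p}$. \cqfd

\begin{lemma}\label{bern}
If $\bE[\eta_n^2e^{\vartheta|\eta_n|}]\le B$ for some $\vartheta,B>0$, then $\|U_n(\ell)\|_p\le\sqrt{Bp\ell}+p/\vartheta$ for $p\ge2$.
\end{lemma}
\pf This is Bernstein's bound. For $0<s\le\vartheta$, symmetry gives $\bE e^{s\eta_n}\le e^{Bs^2/2}$. Since $|x|^p\le(p/(es))^pe^{s|x|}$, we get $\|U_n(\ell)\|_p\le\frac p{es}2^{1/p}e^{\ell Bs^2/(2p)}$. Take $s=\vartheta\wedge\sqrt{p/(B\ell)}$. \cqfd

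For $m\ge1$, let $x_{n,m}$ be the largest $x$ such that $\bP(\eta_n\ge x)\ge1/(\lambda_ny_{m-1})$. Then $0\le x_{n,m}\le x_{n,m+1}\le\chi_n$. Let $\eta_n^*$ be the maximum of $\lfloor\lambda_n\rfloor$ independent copies of $|\eta_n|$. We have $\bP(\eta_n^*>x_{n,m})\le2/y_{m-1}$, and therefore $\eta_n^*\le x_{n,m}+\sum_{l\ge1}x_{n,m+l}\un_{\{\eta_n^*>x_{n,m+l-1}\}}$ almost surely. This gives
\begin{equation}\label{maxbd}
\|\eta_n^*\|_{2^m}\le x_{n,m}+2\sum_{l\ge1}e^{-2^{l-2}}x_{n,m+l}.
\end{equation}

\subsection{BRWs whose siblings make the same jump}

Give the vertices of a finite forest $\bff$ independent marks $(\eta(w))$ distributed as $\eta_n$. We think of $\eta(w)$ as the common jump of the children of $w$. Set
\[
\cM_u=\max_{v\succeq u}\sum_{u\preceq w\prec v}\eta(w),\qquad\cM(\bff)=\max\{\cM_u\,;\,u\text{ is a root}\}.
\]
Then $\cM_u=0$ if $u$ is a leaf. Otherwise $\cM_u=(\eta(u)+\max_v\cM_v)_+$, where $v$ ranges over the children of $u$. In the next two lemmas $\bff$ is deterministic.

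\begin{lemma}\label{reflect}
For all $x\ge0$, $\bP(\cM(\bff)\ge x)\ge\frac12\bP(\max_{u\in\bff}\cM_u\ge x)$.
\end{lemma}
\pf List the vertices by decreasing generation. The event that $u$ is the first vertex with $\cM_u\ge x$ does not involve the marks of the strict ancestors of $u$. The sum of these marks is nonnegative with probability at least $\frac12$, and then $\cM(\bff)\ge\cM_u$. \cqfd

\begin{lemma}\label{siblings}
Let $(S_u)_{u\in\bff}$ be a real BRW with bounded jumps $(\xi_u)$, independent by group of siblings. Suppose that $\bE\varphi(\xi_u)\ge\bE\varphi(\eta_n)$ for all $u\in\bff^*$ and all convex $\varphi$. Then $\bE[\max_uS_u]\ge\bE[\cM(\bff)]$.
\end{lemma}
\pf Let $Z_u=\max_{w\succeq u}(S_w-S_u)$. We prove by induction on the rank that $\bE\varphi(Z_u)\ge\bE\varphi(\cM_u)$ for all convex nondecreasing $\varphi$. This is clear for leaves. Let $v$ range over the children of an internal vertex $u$. The $Z_v$ are independent, and they are jointly independent of $(\xi_v)$. Let $v^*$ be the first child that maximizes $Z_v$. Then $Z_u\ge(\xi_{v^*}+\max_vZ_v)_+$. Conditioning on the $Z_v$, we get
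\[
\bE\varphi(Z_u)\ge\bE\varphi\big((\eta(u)+\max\nolimits_vZ_v)_+\big)\ge\bE\varphi\big((\eta(u)+\max\nolimits_v\cM_v)_+\big),
\]
where the marks are independent of the BRW. For the last inequality we replace $Z_v$ by $\cM_v$ one child at a time, the expression being convex and nondecreasing in each of these variables. The same replacement for the roots ends the proof. \cqfd

\subsection{The lower bound}

\begin{proposition}\label{lower}
There is a universal constant $K_1$ such that, for all $k\ge k_0$,
\[
a_n\,\bP\big(\cM(\tau_n)\ge\Sigma_n(k)/K_1-\chi_n\big)\ge a_n\wedge y_{k-3}.
\]
\end{proposition}
\pf We drop the index $n$ and set $\phi(x)=\bP(\cM(\tau)\ge x)$, so that $\phi(0)=1$. Let $m_1>\dots>m_N$ be the indices $m\ge k$ with $J_m\ne\emptyset$. If $N=0$, any $K_1\ge1$ works, so we assume $N\ge1$. For $m=m_i$, set $r_i=q_{j_{m+1}-1}$, which is the survival probability just before the block. Let $z_m\ge0$ be the largest $z$ with $\bP(U(\ell_m)\ge z)\ge1/y_{m-1}$. The first two steps prove that, for $x\ge0$,
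\begin{equation}\label{onestep}
\phi(x)\ge r_i\quad\Longrightarrow\quad a\,\phi\big(x+(z_{m_i}\vee x_{m_i})\big)\ge y_{m_i-3}.
\end{equation}
In these two steps we write $m=m_i$ and assume $\phi(x)\ge r_i$.

\head{Step (1): a walk across the block.} With probability $f^{\circ\ell_m}(\phi(x))$, some vertex $v$ of generation $\ell_m$ has $\cM_v\ge x$. Choose the first one. The marks of its $\ell_m$ strict ancestors are independent of this choice. Since $f^{\circ\ell_m}(r_i)=q_{j_m-1}\ge y_m/a$, we obtain
\[
a\,\phi(x+z_m)\ge y_m\,\bP(U(\ell_m)\ge z_m)\ge y_{m-1}.
\]

\head{Step (2): one large jump, anywhere in the tree.} Call $u$ \emph{good} if $\eta(u)\ge x_m$ and $u$ has a child $v$ with $\cM_v\ge x$. Let $\pi$ be the probability that $\tau$ has a good vertex. By Lemma \ref{reflect}, $\phi(x+x_m)\ge\pi/2$. It is thus enough to prove that $a\pi\ge2y_{m-3}$.

The root has a child $v$ with $\cM_v\ge x$ with probability $r:=f(\phi(x))\ge q_{j_{m+1}}\ge y_m/a$. There is a good vertex other than the root with probability $f(\pi)$. Both events are independent of the mark of the root. The probability that the root is the only good vertex therefore satisfies
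\[
\pi-f(\pi)\ge\bP(\eta\ge x_m)\,\big(r-f(\pi)\big).
\]
If $\pi\ge r/2$, then $a\pi\ge y_m/2\ge2y_{m-3}$. Otherwise $f(\pi)\le r/2$, and (\ref{psibd}) gives
\[
K_0(1\vee a\pi)^2\ge\psi_n(a\pi)=b\big(\pi-f(\pi)\big)\ge\frac b{\lambda y_{m-1}}\cdot\frac{y_m}{2a}=\frac{y_{m-2}^2}2\ge4K_0y_{m-3}^2,
\]
because $y_{m-2}\ge8K_0$. So $a\pi\ge2y_{m-3}$ again, and (\ref{onestep}) is proved.

\head{Step (3): iteration.} For $i\ge2$, the integer $j_{m_i+1}-1$ belongs to $J_{m_{i-1}}$, so $ar_i<y_{m_{i-1}+1}$. Hence $ar_{i+5}\le y_{m_i-3}$ whenever $i+5\le N$. Starting from $x=0$, we can therefore apply (\ref{onestep}) successively to all the indices $i$ of one residue class modulo $5$. The best class gives
\begin{equation}\label{iter}
a\,\phi(D/5)\ge y_{k-3},\qquad\text{where }D=\sum_{i\le N}z_{m_i}\vee x_{m_i}.
\end{equation}

\head{Step (4): from quantiles to moments.} Let $m=m_i$ and $p=2^m\ge8$. We have $\bP(|U(\ell_m)|>z_m)\le2/y_{m-1}=2e^{-p/2}$. Lemma \ref{HJ} and (\ref{ellambda}) yield
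\[
\|U(\ell_m)\|_{2^m}\le100\big(z_m+\|\eta^*\|_{2^m}\big).
\]
For $l\ge1$, we have $x_{m_i+l}\le x_{m_{i-l}}$ if $i>l$, and $x_{m_i+l}\le\chi$ in any case. Thus $\sum_ix_{m_i+l}\le D+l\chi$. By (\ref{maxbd}), $\Sigma(k)\le K_1(\chi+D/5)$ for a universal $K_1\ge1$. With (\ref{iter}), this ends the proof. \cqfd

\section{Proofs of the main results}\label{proofs}

We often write $\xi_u$ and $S_u$ for $\xi_{n,u}$ and $S_{n,u}$. The letter $K$ denotes constants that may change from line to line.

\subsection{Proof of Theorem \ref{main} $(i)$}\label{suff}

\noindent\textbf{Step (1): truncation.} By \As{Chain}, $L_n:=M_n\chi_n=\oP(\sL)$, and we argue on the event $\{L_n\le\sL\}$. For $u\in\bt_n^*$, set $\bar\xi_u=\xi_u\un_{\{|\xi_u|\le L_n\}}$ if $u$ is internal, and $\bar\xi_u=0$ if $u$ is a leaf. Let $\tilde S$ be the BRW with jumps $\tilde\xi_u=\bar\xi_u-\bE_n\bar\xi_u$, and let $\tilde\beta_u=\bE_n[\tilde\xi_u\tilde\xi_u^{\mathsf T}]$.

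By \As{Upper}, $\bP_n(|\xi_u|>L_n)\le M_n/(b_nq_{n,1})$. By Lemma \ref{transfer} $(ii)$, only $\OP(1)$ internal vertices have $|\xi_u|>L_n$. Moreover, for internal $u$,
\[
|\bE_n\bar\xi_u-\mathtt m_{n,u}|\le\frac{M_n\sL}{b_nq_{n,1}},\qquad\|\tilde\beta_u-\beta_{n,u}\|\le\frac{M_n\lambda_n}{b_nq_{n,1}}+|\bE_n\bar\xi_u|^2,
\]
in operator norm. An ancestral line has $\OP(\lambda_n)$ vertices and at most one leaf, and $b_nq_{n,1}/\lambda_n\to\infty$. Hence \As{Jump} and \As{Gauss} give
\begin{equation}\label{trunc}
\max_v|S_v-\tilde S_v|=\oP(\sL),\qquad\max_P\Big\|\sum_{u\in P}(\tilde\beta_u-\fb_n)\Big\|=\oP(\lambda_n),
\end{equation}
where $P$ ranges over descending paths. We write $\tilde S(P)=\sum_{u\in P}\tilde\xi_u$.

\head{Step (2): low ranks.} For $m\ge1$, let $D_m$ be the maximum of $|\tilde S(P)|$ over the descending paths whose ranks all lie in $J_{n,m}$. For a vertex $w$ of rank $j_{n,m+1}$, let $P_w$ be the set of non-root $u\preceq w$ with rank in $J_{n,m}$. Each path in the definition of $D_m$ is contained in some $P_w$, and $\#P_w\le\ell_{n,m}$.

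Let $p=2^m$. Each coordinate of $\bar\xi_u$ has modulus $\lhd_{M_n}|\eta_n|$. Doob's inequality, symmetrization of each coordinate and Lemma \ref{convex} give
\[
\bE_n\Big[\max_{P\subset P_w}|\tilde S(P)|^p\Big]^{1/p}\le4\,\bE_n\big[|\tilde S(P_w)|^p\big]^{1/p}\le8dM_n^2\,\|U_n(\ell_{n,m})\|_p .
\]
The number of vertices $w$ is $N_{n,m+1}\le R_ny_{m+3}=R_ne^{8p}$. Bounding the maximum of the $p$-th powers by their sum, we obtain for $k\ge1$
\begin{equation}\label{low}
\bE_n\Big[\sum_{m\ge k}D_m\Big]\le8e^8d\,M_n^2R_n\,\Sigma_n(k).
\end{equation}

\head{Step (3): high ranks and tightness.} Fix $k\ge1$ and $\delta\in(0,1)$. Let $D'$ be the maximum of $|\tilde S(P)|$ over the descending paths with at most $\delta\lambda_n$ vertices, all of rank at least $j_{n,k}$. Such a path lies on the ancestral line of one of the $N_{n,k}\le R_ny_{k+2}$ vertices of rank $j_{n,k}$. Cut each of these lines into at most $1+\Gamma(\bt_n)/(\delta\lambda_n)$ consecutive pieces of $\lceil\delta\lambda_n\rceil$ vertices, the last one possibly shorter. The path meets at most two pieces of its line.

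For a piece $P$ we have $\bE_n|\tilde S(P)|^4\le3\nu^2+4L_n^2\nu$, where $\nu=\sum_{u\in P}\operatorname{tr}\tilde\beta_u$. By (\ref{trunc}), $\nu\le\delta\lambda_n\operatorname{tr}\fb_n+\oP(\lambda_n)$ uniformly in $P$. Doob's inequality then gives
\begin{equation}\label{high}
\bE_n\big[(D'/\sL)^4\big]\le K\delta\,R_ny_{k+2}\big(1+\Gamma(\bt_n)/\lambda_n\big)\big((\operatorname{tr}\fb_n)^2+\oP(1)\big).
\end{equation}
Set $\Omega_n(\delta)=\max\{|S_v-S_u|:u\preceq v,\ |v|-|u|\le\delta\lambda_n\}$. Splitting a path according to ranks shows that $\Omega_n(\delta)\le D'+\sum_{m\ge k}D_m+\oP(\sL)$. We use Lemma \ref{transfer} $(i)$ and \As{Chain}, first choosing $k$ large in (\ref{low}) and then $\delta$ small in (\ref{high}). This yields, for all $\ep>0$,
\begin{equation}\label{modulus}
\lim_{\delta\to0}\limsup_{n\to\infty}\bP\big(\Omega_n(\delta)>\ep\sL\big)=0 .
\end{equation}
If $b_ns$ and $b_ns'$ are integers and $C^{(n)}$ oscillates by at most $\delta$ between $s$ and $s'$, then $|\widehat W^{(n)}_s-\widehat W^{(n)}_{s'}|\le2\Omega_n(\delta)/\sL$. Thus (\ref{treecv}) and (\ref{modulus}) imply that $(\widehat W^{(n)})$ is tight. The modulus of continuity of $W^{(n)}_s(r)$ in $s$ is at most twice that of $\widehat W^{(n)}$, by \cite[Proposition 3.4]{DR} (see also \cite{MM}). Its modulus in $r$ is controlled by (\ref{modulus}). So $(W^{(n)})$ is tight.

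\head{Step (4): marginals.} Fix $s_1,\dots,s_l\ge0$ and $z_1,\dots,z_l\in\R^d$. Let $u_i$ be the vertex visited at time $\lfloor b_ns_i\rfloor$, taken to be a root if the exploration is over. Let $T$ be the set of non-root vertices on the ancestral lines of the $u_i$. Then
\[
\sum_i\langle z_i,\tilde S_{u_i}\rangle=\sum_{w\in T}\langle z(w),\tilde\xi_w\rangle,\qquad\text{where }z(w)=\sum_{i:\,w\preceq u_i}z_i .
\]
Every term is bounded by $KL_n=\oP(\sL)$. At most $l^2$ vertices of $T$ have a sibling in $T$. Once they are removed, the remaining terms are centered and independent under $\bP_n$. By (\ref{trunc}), their total variance is $\lambda_n(\Delta_n+\oP(1))$, where $\Delta_n=\sum_{i,i'}m_{C^{(n)}}(s_i,s_{i'})\langle z_i,\fb_nz_{i'}\rangle$.

A sum of independent centered variables bounded by $\ep\le1$, with total variance $\nu$, has a characteristic function at $1$ within $\ep\nu$ of $e^{-\nu/2}$. With (\ref{trunc}) and \As{Jump}, this gives
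\[
\bE_n\Big[\exp\Big(\mathrm i\sum_i\langle z_i,\widehat W^{(n)}_{s_i}\rangle\Big)\Big]=e^{-\Delta_n/2}+\oP(1).
\]
Multiply by a bounded continuous function of $(C^{(n)},\fb_n)$ and take expectations. Every limit point of $(C^{(n)},\fb_n,W^{(n)})$ is then seen to have the law of $(C,\fb,\sqrt{\fb}.W)$. The same argument applies with $V^{(n)}$ added, since it is $\bt_n$-measurable. \cqfd

\subsection{Proof of Theorem \ref{main} $(ii)$}\label{nec}

Let $\omega_n(\delta)$ be the modulus of continuity of $\widehat W^{(n)}$ on $\R_+$. This process is tight and vanishes after a time $\OP(1)$. Therefore, for all $\ep>0$,
\begin{equation}\label{omega}
\lim_{\delta\to0}\limsup_{n\to\infty}\bP(\omega_n(\delta)>\ep)=0 .
\end{equation}

\head{Step (1): \As{Jump} holds and $\chi_n=o(\sL)$.} The first claim follows from $\max_u|\xi_u|\le\sL\,\omega_n(1/b_n)$. Suppose that $\chi_n>\ep\sL$ along a subsequence, so that $b_nq_{n,1}\bP(\zeta_n>\ep\sL)>1$. By Lemma \ref{transfer} $(ii)$, for some $K$ and large $n$, the event $\{M_n\le K,\ I_n\ge b_nq_{n,1}/K\}$ has probability at least $\frac12$. The jumps of the first children of the internal vertices are independent under $\bP_n$. On this event, \As{Lower} thus gives $\bP_n(\max_u|\xi_u|>\ep\sL/K)\ge1-e^{-1/K^2}$. This contradicts \As{Jump}.

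\head{Step (2): symmetrization.} By Step (1), there are deterministic positive $L_n=o(\sL)$ such that $L_n\ge\chi_n$ and $\max_u|\xi_u|\le L_n$ w.h.p. We now set $\bar\xi_u=\xi_u\min(1,L_n/|\xi_u|)$. For large $n$, $|\bE_n\bar\xi_u-\mathtt m_{n,u}|\le\sL\,\bP_n(|\xi_u|>L_n)$. Independence along ancestral lines gives, uniformly in $v$,
\[
\sum_{u\preceq v}\bP_n(|\xi_u|>L_n)\le-\log\bP_n\big(\max\nolimits_u|\xi_u|\le L_n\big)=\oP(1).
\]
With \As{Gauss} (2), we get $H_n:=\max_v\sum_{u\preceq v}|\bE_n\bar\xi_u|=\oP(\sL)$.

Let $\sigma_{w,i}$ be independent uniform signs, let $\bar\xi_u^{\,i}$ be the coordinates of $\bar\xi_u$, and set
\[
\xi_u^\circ=\sum_{1\le i\le d}\sigma_{\overleftarrow u,i}\,\bar\xi_u^{\,i}.
\]
These real jumps are symmetric and independent by group of siblings. Given $\bar\xi_u$, we have $|\xi_u^\circ|\ge|\bar\xi_u|/\sqrt d$ with probability at least $\frac12$. Since $L_n\ge\chi_n$, \As{Lower} gives $|\eta_n|\lhd_{2dM_n}|\xi_u^\circ|$. By Lemma \ref{convex}, the jumps $(2dM_n)^2\xi_u^\circ$ satisfy the hypotheses of Lemma \ref{siblings} under $\bP_n$.

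\head{Step (3): an upper bound on small subtrees.} For $\delta>0$, let $\bff_{n,\delta}$ be the forest formed by the vertices $u$ with $\#\theta_u\bt_n\le\delta b_n$. For a family $e=(e_w)_{w\in\bt_n^*}$ of reals or vectors, define the seminorm
\[
\mathcal N_\delta(e)=\max\Big\{\Big|\sum_{u\prec w\preceq v}e_w\Big|\ ;\ u\preceq v\text{ in }\bff_{n,\delta}\Big\}.
\]
The contour explores each tree of $\bff_{n,\delta}$ within time $2\delta b_n$. Hence $\mathcal N_\delta(\bar\xi)\le\sL\,\omega_n(2\delta)$ w.h.p.

For an internal vertex $w$, let $Z_w$ be the family equal to $\bar\xi$ on the children of $w$ and to $0$ elsewhere. The $Z_w$ are independent under $\bP_n$, their sum is $\bar\xi$, and $\mathcal N_\delta(Z_w)\le L_n$. Let $(Z_w')$ be a conditionally independent copy. By the triangle and Jensen inequalities,
\[
\bE_n\mathcal N_\delta(\xi^\circ)\le d\,\bE_n\mathcal N_\delta\Big(\sum_w\sigma_{w,1}Z_w\Big)\le dH_n+d\,\bE_n\mathcal N_\delta\Big(\sum_w(Z_w-Z_w')\Big).
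\]
If $\bP_n(\mathcal N_\delta(\bar\xi)>z)\le e^{-4}$, then Lemma \ref{HJ} with $p=8$ bounds the last expectation by $200(z+L_n)$. By (\ref{omega}) and Markov's inequality, we deduce that for all $\ep>0$,
\begin{equation}\label{small}
\lim_{\delta\to0}\limsup_{n\to\infty}\bP\big(\bE_n\mathcal N_\delta(\xi^\circ)>\ep\sL\big)=0 .
\end{equation}

\head{Step (4): conclusion.} Suppose that \As{Chain} fails. Then there are $\ep_0>0$ and, along a subsequence, integers $k_n\to\infty$ with $\Sigma_n(k_n)\ge2K_1\ep_0\sL$. We restrict $n$ to this subsequence. Since $\chi_n=o(\sL)$, Proposition \ref{lower} gives
\[
a_n\,\bP\big(\cM(\tau_n)\ge\ep_0\sL\big)\longrightarrow\infty .
\]
Fix $\delta>0$ and mark $\bt_n$ with independent copies of $\eta_n$. By Lemma \ref{transfer} $(iii)$, w.h.p.\ some $u\in\bff_{n,\delta}$ has $\cM_u\ge\ep_0\sL$. So w.h.p.\ this event has $\bP_n$-probability at least $\frac12$. Lemmas \ref{reflect} and \ref{siblings} then show that, w.h.p.,
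\[
\tfrac14\ep_0\sL\le\bE_n\big[\cM(\bff_{n,\delta})\big]\le(2dM_n)^2\,\bE_n\mathcal N_\delta(\xi^\circ).
\]
As $M_n=\OP(1)$ and $\ep_0$ does not depend on $\delta$, this contradicts (\ref{small}). \cqfd

\subsection{Proofs of Theorems \ref{iid} and \ref{stable}}\label{pfiid}

\noindent\textbf{Proof of Theorem \ref{iid}.} \As{Upper} and \As{Lower} hold with $M_n=1$. By (\ref{treecv}), $\#\bt_n^*/b_n$ converges in law to a positive finite limit, so $(a)$ is equivalent to \As{Jump}. Moreover $(b)$ implies \As{Gauss} with $\fb_n=\beta$. In view of Theorem \ref{main}, it remains to show that (\ref{cv}) implies $(a)$ and $(b)$.

Tightness gives \As{Jump} by (\ref{omega}), hence $(a)$. Choose $s,r>0$ with $\bP(C_s>r)>0=\bP(C_s=r)$. Conditionally on $\{C_s^{(n)}>r\}$, the vector $W_s^{(n)}(r)$ converges to a centered Gaussian vector with covariance $r\beta$. Under this conditioning and up to $\oP(1)$, it is a sum of $\lfloor r\lambda_n\rfloor$ independent copies of $\xi_n/\sL$. This array is infinitesimal by $(a)$. The classical criterion for convergence to a Gaussian law \cite[Chapter VII, Section 2]{JS} states that the truncated means and covariances of its rows converge to $0$ and $r\beta$. This gives $(b)$. \cqfd

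\noindent\textbf{Proof of Theorem \ref{stable}.} We assume $(a)$ and $(b)$, and prove that \As{Chain} is equivalent to (\ref{quant}). By $(a)$, $\chi_n\le\chi_n':=Q_n(1/b_n)=o(\sL)$. By $(a)$ and $(b)$, $\bE[\eta_n^2]\le B$ for a constant $B$. Let $\bar m=\max\{m:y_m\le a_n\}$ and let $T_n$ be the sum in (\ref{quant}). Each of its terms is at most $\chi_n'$. For $2\le m\le\bar m$ and large $n$, we have $y_{m-2}\le a_n^{1/4}\le a_nq_{n,1}$, and the definition of $x_{n,m}$ gives
\[
Q_n\big(1/(\lambda_ny_{m-2})\big)\le x_{n,m}\le Q_n\big(1/(\lambda_ny_{m-1})\big).
\]
Consequently, for each fixed $k\ge1$,
\begin{equation}\label{Tn}
T_n=\sum_{k\le m<\bar m}x_{n,m}+o(\sL).
\end{equation}

Take $k\ge k_0$ with $2^kc_0\ge2$, and let $k\le m<\bar m$. Lemma \ref{blocks} and (\ref{psibd}) give $\ell_{n,m}\ge1/\rho_n(y_{m+1})\ge\lambda_n/(K_0y_{m+1})$. By L\'evy's inequality for the largest term \cite[Proposition 2.3]{LT},
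\[
\bP\big(|U_n(\ell_{n,m})|\ge x_{n,m}\big)\ge\tfrac14\min\Big(1,\frac{\ell_{n,m}}{\lambda_ny_{m-1}}\Big)\ge\frac1{4K_0y_{m+1}y_{m-1}}.
\]
Hence $x_{n,m}\le4K_0e^{5/2}\|U_n(\ell_{n,m})\|_{2^m}$. By (\ref{Tn}), \As{Chain} implies (\ref{quant}).

Conversely, let $k\le m\le\bar m$ and $p=2^m$. Lemma \ref{blocks} and (\ref{pow}) give $\ell_{n,m}\le Kp\lambda_ny_m^{-\kappa}$. Split the terms of $U_n(\ell_{n,m})$ according to whether their modulus exceeds $h=\sL\,y_m^{-\kappa/4}$. By the bound of Lemma \ref{bern}, applied to $\eta_n\un_{\{|\eta_n|\le h\}}$ with $\vartheta=1/h$, the small terms contribute at most $Kph$ to the $L^p$-norm. The number $\nu$ of large terms is binomial, with mean at most $B\ell_{n,m}/h^2\le Kpe^{-\kappa p/2}$. So $\bE[e^{\kappa p\nu/4}]\le K$, and therefore $\|\nu\|_{2p}\le K$. By (\ref{ellambda}) and the Cauchy--Schwarz inequality, the large terms contribute at most $K\|\eta_n^*\|_{2p}$. Summing over $m$, with (\ref{maxbd}), (\ref{Tn}) and $x_{n,\cdot}\le\chi_n$, we find
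\[
\Sigma_n(k)\le K\sL\sum_{m\ge k}2^my_m^{-\kappa/4}+KT_n+o(\sL).
\]
Thus (\ref{quant}) implies \As{Chain}. \cqfd

\subsection{Proofs of Proposition \ref{sheuprop} and Theorem \ref{moments}}\label{pfmom}

\noindent\textbf{Proof of Proposition \ref{sheuprop}.} Suppose that $\bP(\zeta_n>\ep)\ge1/M$ for large $n$. Since $b_nq_{n,1}\to\infty$, eventually $\chi_n\ge\ep$, and so $\ep\lhd_M|\eta_n|$. If instead $\zeta_n\le K$, then $\chi_n\le K$ and $|\eta_n|\lhd_1K$. By (\ref{latala}), a sum of $\ell$ independent uniform signs has $L^p$-norm of order $\sqrt{\ell(\ell\wedge p)}$. Lemma \ref{convex} now gives $(i)$.

Set $F_n(y,y')=\int_y^{y'}\rho_n(s)^{-1/2}s^{-1}ds$. By (\ref{psibd}), \As{Sheu} is equivalent to $\lim_{y\to\infty}\limsup_nF_n(y,a_n)/\sL=0$. If $\ell_{n,m}>0$, then $y_m\le a_n$, and Lemma \ref{blocks} gives $\sqrt{2^m\ell_{n,m}}\le3F_n(y_{m-1},y_m)$. Thus \As{Sheu} implies
\begin{equation}\label{sheusum}
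\lim_{k\to\infty}\limsup_{n\to\infty}\frac1{\sL}\sum_{m\ge k}\sqrt{2^m\ell_{n,m}}=0,
\end{equation}
and hence $\As{Sheu}^*$.

Conversely, fix $\bar\rho\in(0,1)$ and let $m$ satisfy $2^m(1-\bar\rho)\ge1$ and $y_{m+1}\le a_n$. If $\rho_n(y_{m+1})\le\bar\rho$, then $\ell_{n,m}\ge2^{m-1}(1-\bar\rho)/\rho_n(y_{m+1})$ by Lemma \ref{blocks}. Therefore
\[
\sqrt{\ell_{n,m}(\ell_{n,m}\wedge2^m)}\ge\tfrac14(1-\bar\rho)\,F_n(y_{m+1},y_{m+2}\wedge a_n).
\]
The intervals $[y_{m+1},y_{m+2}\wedge a_n]$ with $\rho_n(y_{m+1})>\bar\rho$ contribute at most $\bar\rho^{-1/2}\log a_n$ to $F_n$ in total. There are none if $\mu_n(0)\le\bar\rho$. This proves $(ii)$. \cqfd

\noindent\textbf{Proof of Theorem \ref{moments}.} In situation $(i)$, we have $x^{2+\kappa}\le KG(x)$ on $\R_+$. So $\max_u|\mathtt m_{n,u}|=\OP(\lambda_n^{-(1+\kappa)/2})$ and $\max_u\|\beta_{n,u}-\fb_n\|=\oP(1)$, and \As{Gauss} holds. We take $\zeta_n=\zeta$, where $\bP(\zeta>x)=G(x_0)/G(x\vee x_0)$. Markov's inequality gives \As{Upper}.

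In both situations we now have $b_n\bP(\zeta_n>\ep\sL)\to0$ for all $\ep>0$. This gives \As{Jump}, by a union bound, and $\chi_n=o(\sL)$. It remains to check \As{Chain}. Fix $\ep>0$ and set $r_n=\ep\sL$. We claim that there are $\vartheta_n>0$ and constants $B,K$, independent of $\ep$, such that for large $n$
\begin{equation}\label{theta}
\bE\big[(\zeta_n\wedge r_n)^2e^{\vartheta_n(\zeta_n\wedge r_n)}\big]\le B\qquad\text{and}\qquad\vartheta_n^{-1}\log a_n\le Kr_n .
\end{equation}

In situation $(i)$, take $\vartheta_n=\gamma r_n^{-1}\log G(r_n)$ with $\gamma=\kappa/(4+2\kappa)$. Since $x^{-1}\log G(x)$ is nonincreasing, $e^{\vartheta_nx}\le G(x)^\gamma$ on $[x_0,r_n]$. So $x^2e^{\vartheta_nx}\le KG(x)^{1-\gamma}$ there. The variable $G(\zeta)^{1-\gamma}$ is integrable, because $\bP(G(\zeta)>y)\le G(x_0)/y$. The second bound in (\ref{theta}) holds since $G(r_n)\ge b_n\ge a_n$ eventually.

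In situation $(ii)$, take $\vartheta_n=\kappa r_n^{-1}\log r_n$. For large $n$, $e^{\vartheta_nx}\le(e\vee x)^\kappa$ on $[0,r_n]$ and $\log r_n\ge\frac13\log\lambda_n$. This gives (\ref{theta}) again.

For large $n$ we have $\chi_n\le r_n$, and nonempty blocks satisfy $2^m\le\log a_n$. Lemma \ref{bern} and (\ref{theta}) yield
\[
\Sigma_n(k)\le\chi_n+\sqrt B\sum_{m\ge k}\sqrt{2^m\ell_{n,m}}+2K\ep\sL .
\]
Since $\ep$ is arbitrary, (\ref{sheusum}) implies \As{Chain}, and Theorem \ref{main} $(i)$ applies. \cqfd

{\small
\begin{thebibliography}{99}
\bibitem{ADGM} L. Addario-Berry, S. Donderwinkel, C. Goldschmidt and R. Mitchell. Discrete snakes with globally centered displacements. arXiv:2505.21823.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{Du} T. Duquesne. A limit theorem for the contour process of conditioned Galton--Watson trees. \emph{Ann. Probab.} 31 (2003).
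\bibitem{DL} T. Duquesne and J.-F. Le Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281 (2002).
\bibitem{DR} T. Duquesne and F. Rebei. Scaling limits of critical branching random walks and their snakes. arXiv:2609.26600.
\bibitem{HM} P. Hitczenko and S. Montgomery-Smith. Measuring the magnitude of sums of independent random variables. \emph{Ann. Probab.} 29 (2001).
\bibitem{HJ} J. Hoffmann-J\o rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.} 52 (1974).
\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.
\bibitem{Ja} S. Janson. Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation. \emph{Probab. Surv.} 9 (2012).
\bibitem{JM} S. Janson and J.-F. Marckert. Convergence of discrete snakes. \emph{J. Theoret. Probab.} 18 (2005).
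\bibitem{LS} S. P. Lalley and Y. Shao. On the maximal displacement of critical branching random walk. \emph{Probab. Theory Related Fields} 162 (2015).
\bibitem{La} R. Lata\l a. Estimation of moments of sums of independent real random variables. \emph{Ann. Probab.} 25 (1997).
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{LL} J.-F. Le Gall and Y. Le Jan. Branching processes in L\'evy processes: the exploration process; and: Laplace functionals of snakes and superprocesses. \emph{Ann. Probab.} 26 (1998).
\bibitem{Le} T. Leh\'ericy. Maximum displacement of critical centered branching random walks under minimal assumptions. arXiv:2510.12034.
\bibitem{Mi} P. Maillard. The maximum of a tree-indexed random walk in the big jump domain. arXiv:1505.04949.
\bibitem{Ma} J.-F. Marckert. The lineage process in Galton--Watson trees and globally centered discrete snakes. \emph{Ann. Appl. Probab.} 18 (2008).
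\bibitem{MM} J.-F. Marckert and A. Mokkadem. States spaces of the snake and its tour---convergence of the discrete snake. \emph{J. Theoret. Probab.} 16 (2003).
\bibitem{Mz} C. Marzouk. Scaling limits of discrete snakes with stable branching. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).
\bibitem{Ne} J. Neveu. Erasing a branching tree. \emph{Adv. in Appl. Probab.}, supplement (1986).
\bibitem{Sh} Y.-C. Sheu. Asymptotic behavior of superprocesses. \emph{Stochastics Stochastics Rep.} 49 (1994).
\bibitem{Ta} M. Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.
\end{thebibliography}}
\end{document}
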